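\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{coralph}[theoremalph]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hP}{\widehat{\Phi}}
\newcommand{\hd}{\hat d}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\pr}{\mathrm{pr}}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}%
  \z@\z@{-\fontdimen2\font}%
  {\normalfont\bfseries}}
\makeatother

\begin{document}

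\title[Largest acylindrical actions for Artin groups]{Largest acylindrical actions for all two-dimensional Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every two-dimensional Artin group has a largest, and hence a universal, acylindrical action on a hyperbolic space. The space is obtained from the modified Deligne complex by coning off its standard trees and its flats, and the associated Coxeter group need not be hyperbolic. As a consequence, we characterise the Morse elements, and we show that the commuting graph is hyperbolic when the defining graph is connected. One of our tools also shows, in every dimension, that a weakly acylindrical action on a hyperbolic $\CAT(0)$ complex with finitely many isometry types of simplices is acylindrical.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{Artin group} is specified by a finite set $S$ and a label $m_{st}=m_{ts}\in\{2,3,\ldots,\infty\}$ for each pair of distinct $s,t\in S$. It is the group
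$$A_S=\langle S\ |\ \underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}}\ \text{ whenever } m_{st}<\infty\rangle.$$
Its \emph{defining graph} has vertex set $S$ and one edge for each finite label. Killing the squares of the generators gives the Coxeter group $W_S$.

Much of what is known about the geometry of these groups comes from actions on hyperbolic spaces. An isometric action is \emph{acylindrical} if for each $r$ there are $R,M$ such that any two points at distance at least $R$ are both moved by at most $r$ by at most $M$ group elements. An element is \emph{generalised loxodromic} if it is loxodromic in some acylindrical action on a hyperbolic space. Such an action is \emph{universal} if all the generalised loxodromic elements are loxodromic in it \cite{Osin}.

Abbott, Balasubramanya and Osin \cite{ABO} introduced a stronger notion. A cobounded acylindrical action of $G$ on a hyperbolic space $X$ is \emph{largest} if for every acylindrical action of $G$ on a hyperbolic space $Y$, and all $x\in X,y\in Y$, there is $C$ with
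$$d_Y(y,gy)\leq C\,d_X(x,gx)+C\quad\text{ for all } g\in G.$$
A largest action is universal, and it is unique up to an equivariant quasi-isometry. The model is the action of a mapping class group on the curve graph. Some finitely generated groups do not even have a universal action \cite{Abbott}.

\medskip

\paragraph{Statement of results.} The group $A_S$ is \emph{two-dimensional} if
$$\frac1{m_{st}}+\frac1{m_{tr}}+\frac1{m_{sr}}\leq 1$$
for all distinct $s,t,r\in S$. It then acts on a two-dimensional $\CAT(0)$ complex $\Phi$, the modified Deligne complex of Charney and Davis \cite{CD}. The fixed-point sets of the conjugates of the generators are the \emph{standard trees} of $\Phi$.

Martin and Przytycki \cite[Thm~A]{MP} treated the groups of \emph{hyperbolic type}, that is, with $W_S$ hyperbolic. They showed that coning off the standard trees gives a $\CAT(-1)$ complex with an acylindrical action, which is universal if the defining graph has no isolated vertices. They asked whether this action is largest. We remove the hypothesis on $W_S$ and answer their question. Let $\hP$ be obtained from $\Phi$ by coning off all the standard trees and all the isometrically embedded Euclidean planes (Definition~\ref{def:cone}). Isolated vertices of the defining graph require a small change in~$\Phi$, described in Section~\ref{sub:complex}.

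\begin{theoremalph}\label{thm:A}
For every two-dimensional Artin group $A_S$, the space $\hP$ is hyperbolic, and the action of $A_S$ on $\hP$ is acylindrical and largest. In particular, it is universal.

Moreover, $\hP$ is equivariantly quasi-isometric to the Cayley graph of $A_S$ with respect to the union of $S$ and the centralisers of the elements of an explicit finite set~$\cZ$.
\end{theoremalph}

The set $\cZ$ is given in Definition~\ref{def:Z}. In hyperbolic type $\Phi$ contains no Euclidean planes, so in the absence of isolated vertices $\hP$ is equivariantly quasi-isometric to the complex of \cite{MP}.

Vaskou \cite{V} proved that an irreducible two-dimensional Artin group with $|S|\geq 3$ is acylindrically hyperbolic, so in that case our action is non-elementary. His argument produces some generalised loxodromic elements, rather than one action that detects all of them. Largest actions exist for hierarchically hyperbolic groups by Abbott, Behrstock and Durham \cite{ABD}. This covers right-angled Artin groups and, by Hagen, Martin and Sisto \cite{HMS}, the Artin groups of hyperbolic type with all labels at least $3$. The groups of types $\widetilde A_2$ and $\widetilde C_2$ have finite index in a mapping class group \cite{CC}. To our knowledge, a universal action was not known in general once the defining graph has a Euclidean triangle, even for the group with labels $2,3,6$. For Coxeter groups, a largest action was recently constructed by Cashen, Chu and Tao \cite{CCT}, using walls and gate projections. We do not address Artin groups of higher dimension, nor hierarchical hyperbolicity.

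\medskip

\paragraph{Morse elements.} An element $g$ is \emph{Morse} if $n\mapsto g^n$ is a quasi-geodesic in the group, and quasi-geodesics with endpoints on it stay within a distance of it that depends only on their constants. The loxodromic elements in Theorem~\ref{thm:A} can be recognised both geometrically and algebraically.

\begin{coralph}\label{cor:B}
For a non-trivial element $g$ of a two-dimensional Artin group, the following are equivalent:
\begin{enumerate}[(i)]
\item $g$ is loxodromic on $\hP$;
\item $g$ is generalised loxodromic;
\item $g$ is Morse;
\item every non-trivial power of $g$ has cyclic centraliser.
\end{enumerate}
\end{coralph}

\paragraph{The commuting graph.} Let $\cC$ be the graph whose vertices are the non-trivial elements of $A_S$ with non-cyclic centraliser, two of them being adjacent if they commute. It is a variant of the commutation graph of \cite{HMS} that depends only on the abstract group.

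\begin{coralph}\label{cor:C}
Let $A_S$ be a two-dimensional Artin group with connected defining graph and $|S|\geq2$. Then $\cC$ is connected and equivariantly quasi-isometric to $\hP$. Thus $\cC$ is hyperbolic, and the conjugation action on $\cC$ is the largest acylindrical action of~$A_S$.
\end{coralph}

\paragraph{Strategy of the proof.} We do not put a metric of negative curvature on $\hP$. Instead, we show that all flat discs of $\Phi$ have uniformly bounded diameter in $\hP$. This rests on a restriction on the signs of the walls in a flat region, which comes from root systems. For periodic planes, related restrictions were found by Martin and Przytycki \cite{MP2}; see also the work of Huang and Osajda on quasiflats \cite{HO}. A disc diagram for a geodesic triangle is flat outside boundedly many points, and hyperbolicity follows.

For acylindricity we prove two uniform statements. First, a point that is almost fixed in $\hP$ by $g\neq1$ is close to the fixed-point set or the axis of $g$ in $\Phi$. Second, an axis is either bounded in $\hP$, or contracting in $\Phi$ at the scale of its own translation length. We conclude with a packing lemma for contracting geodesics, applied at the smallest of the scales involved.

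The packing lemma has another application. An action is \emph{weakly acylindrical} if there are $R,M$ such that any two points at distance at least $R$ are both fixed by at most $M$ group elements.

\begin{theoremalph}\label{thm:D}
Let $Y$ be a piecewise Euclidean or piecewise hyperbolic simplicial complex with finitely many isometry types of simplices. Suppose that $Y$ is $\CAT(0)$ and Gromov hyperbolic. Then every weakly acylindrical action on $Y$ by simplicial isometries is acylindrical.
\end{theoremalph}

This contains the criterion for two-dimensional $\CAT(-1)$ complexes in \cite[Thm~E]{MP}, as well as those of Martin \cite{Ma} for square complexes and of Genevois \cite{Ge} for cube complexes.

\medskip

\paragraph{Organisation of the article.} Section~\ref{sec:dihedral} records the shortest relations in dihedral Artin groups. Section~\ref{sec:complex} describes $\Phi$ and its flat regions. In Section~\ref{sec:cone} we define $\hP$ and prove that it is hyperbolic. Section~\ref{sec:dynamics} contains the proofs of the four results above.

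\section{Preliminaries on dihedral Artin groups}\label{sec:dihedral}

Let $m=m_{st}<\infty$, and let $A_{st}$ be the Artin group on $s,t$. The element $z_{st}=(st)^m$ is central in $A_{st}$, and $\langle s,z_{st}\rangle\cong\Z^2$; see \cite[\S2]{MP}. Let $u=tst\cdots$ be the alternating word with $m-1$ letters, and let $s'\in\{s,t\}$ be the letter with $su=us'$.

\begin{lem}[{\cite[Lem~6]{AS}, \cite[Lem~3.1 and Rem~3.2]{MP2}}]\label{lem:words}
Consider a word $s^{i_1}t^{j_1}\cdots s^{i_n}t^{j_n}$ with $n\geq1$ and all exponents non-zero. If $n<m$, then it is non-trivial in $A_{st}$. If $n=m$, then it is trivial exactly when, up to a cyclic permutation and interchanging $s$ with $t$, it has the form
\begin{itemize}
\item $s^k\,u\,(s')^{-k}\,u^{-1}$, for $m\geq3$;
\item $s^kt^ls^{-k}t^{-l}$, for $m=2$.
\end{itemize}
\end{lem}

\section{Modified Deligne complex and its flat regions}\label{sec:complex}

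From now on $A=A_S$ is two-dimensional. In particular, it is torsion-free \cite{CD}. Unless stated otherwise, constants depend only on the defining graph.

\subsection{Modified Deligne complex}\label{sub:complex}

Call $s\in S$ \emph{isolated} if it is an isolated vertex of the defining graph. Remove these vertices, and let $K$ be the cone over the barycentric subdivision of the remaining graph. The apex of $K$ has \emph{type} $\emptyset$, and the other vertices have types $\{s\}$ and $\{s,t\}$. A triangle with vertices of types $\emptyset,\{s\},\{s,t\}$ is given the Euclidean metric with angle $\frac\pi2$ at $\{s\}$, angle $\frac{\pi}{2m_{st}}$ at $\{s,t\}$, and the side from $\emptyset$ to $\{s\}$ of length $1$. An edge from $\{s\}$ to $\{s,t\}$ is a \emph{tree edge of type $s$}.

The complex $\Phi$ is made of copies $gK$ of $K$, for $g\in A$, called \emph{chambers}. We glue $gK$ to $g'K$ at the vertex of type $\{s,t\}$ if $g^{-1}g'\in A_{st}$, and along the tree edges of type $s$ if $g^{-1}g'\in\langle s\rangle$. For each isolated $s$, we join the apices of $gK$ and $gsK$ by an edge of length $1$. Without isolated generators, $\Phi$ is the modified Deligne complex with its Moussong metric, which is $\CAT(0)$ \cite{CD}. In general $\Phi$ is a tree of copies of such a complex, so it is again complete and $\CAT(0)$. We denote its metric by $d$.

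All links have girth at least $2\pi$. At a vertex of type $\{s,t\}$, the closed paths in the link without backtracking correspond to the trivial words in $A_{st}$. Each syllable corresponds to a tree edge and contributes $\frac{\pi}{m_{st}}$ to the length. Fix an even $N$ such that all the angles of the triangles of $\Phi$ are multiples of $\frac\pi N$.

A \emph{standard tree} is the fixed-point set of a conjugate of a non-isolated generator. We use the following facts.
\begin{enumerate}[(F1)]
\item Only the points of tree edges have non-trivial stabilisers. Each tree edge lies in exactly one standard tree. Standard trees are convex, and two distinct ones share at most one point. The fixed-point set of any $g\neq1$ is contained in a standard tree \cite[Lem~4.3 and Rem~4.4]{MP}.
\item A standard tree $T$ is the fixed-point set of a unique conjugate $a$ of a generator. This element generates the stabiliser of each edge of $T$, and the stabiliser of $T$ is the centraliser $C(a)$; see \cite[Lem~4.5]{MP}.
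\item Each element of $A$ fixes a point of $\Phi$ or has an axis, and the positive translation lengths are bounded below by some $L_0>0$ \cite{Br}.
\end{enumerate}

\subsection{Flat regions}

A \emph{flat region} is a closed convex subset of $\R^2$ with non-empty interior, isometrically embedded in $\Phi$. We speak of flat discs, rectangles and strips, and a \emph{flat} is a flat region equal to $\R^2$. In a graph of girth at least $2\pi$, a closed path of length $2\pi$ without backtracking is an isometrically embedded circle. Hence a piecewise isometric map from a convex planar region to $\Phi$ that does not fold along any edge is locally an isometric embedding. It is then an isometric embedding, by \cite[Prop~II.4.14]{BH}.

\begin{lem}\label{lem:collar}
Two flat rectangles with the same base $J$ agree near every interior point of $J$, or near none. If $J$ is not contained in a standard tree, then among any $|S|+1$ flat rectangles with base $J$ there are two that agree near the interior of $J$.
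\end{lem}

\begin{proof}
In the link of an interior point of $J$, each rectangle gives an arc of length $\pi$ joining the two directions of $J$. By the girth bound, two such arcs that share an initial or a terminal segment are equal. The first assertion follows by connectedness.

If $J$ is not contained in the union of the tree edges, then at some point of $J$ there are at most $|S|$ such arcs, and we are done. Otherwise, suppose that three rectangles pairwise disagree. Let $e,e'$ be consecutive edges of $J$, with $e$ of type $s$. The three rectangles meet $e$ in distinct chambers, so two of these chambers differ by $s^k$ with $|k|\geq2$. If the vertex $e\cap e'$ has type $\{s,t\}$, then the two corresponding arcs form a cycle of length $2\pi$ in which $e$ and $e'$ are opposite. Lemma~\ref{lem:words} shows that $e$ and $e'$ have the same stabiliser. This also holds if $e\cap e'$ has type $\{s\}$. Thus $J$ lies in a standard tree.
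\end{proof}

Let $F\subset\R^2$ be a flat region. Each triangle of $\Phi$ that meets $F$ in a set with interior is the trace on $F$ of a congruent triangle in $\R^2$, and we identify the two. At an interior vertex of $F$ we see a cycle of length $2\pi$ in the link. At a vertex of type $\{s\}$ or $\{s,t\}$, the surrounding triangles and their types are symmetric under the reflections in the tree edges. At a vertex of type $\emptyset$, the cycle is a cycle of the defining graph with $\sum(\pi-\frac\pi{m_i})=2\pi$. It is thus a triangle with labels $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, or a square with all labels $2$. The triangles around this vertex form a \emph{tile}, which is a Euclidean triangle or square with inradius $1$ and diameter less than $6$. The vertex is the \emph{centre} of the tile, and the sides of the tile consist of tree edges.

Reflecting a tile repeatedly in its sides gives a \emph{tiling} of $\R^2$, whose lines we call \emph{walls}. In a triangular tiling we also propagate the types by the reflections. An open convex set $U\subset F$ is \emph{tiled} if all the triangles of $F$ that meet $U$ belong to the subdivision of a single tiling, with the correct types in the triangular case. For flats, the next lemma is in \cite[\S4]{MP2}. Put $\mu=100$.

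\begin{lem}\label{lem:tiled}
In any flat region $F$, the set of points at distance more than $\mu$ from $\partial F$ is tiled. If $F=[0,l]^2$ with $l>3\mu$, then $(\mu,l-\mu)\times(0,l-\mu)$ is tiled.
\end{lem}

\begin{proof}
Consider two adjacent tiles with centres in the interior of $F$. They share two corners, of types $\{s,t\}$ and $\{s,t'\}$. If one tile is a triangle, then its sides have types $s,t,t'$, and $m_{st},m_{st'}$ are not both $2$. Hence the other tile is not a square, so it is the mirror image of the first, with the same types. It follows that the set $F_0$ of points at distance more than $12$ from $\partial F$ is tiled.

For the second assertion, let $\sigma$ be a triangle meeting the given set, and let $y$ be a highest vertex of $\sigma$. Then $y$ is in the interior of $F$. Either $y$ is the centre $o$ of a tile, or, by the symmetry at $y$, some centre $o$ adjacent to $y$ is at least as high as $y$. By the same symmetry, it suffices to show that the tile centred at $o$ belongs to the tiling of $F_0$. Every tile has a side such that the reflection in it moves the centre by $2$ and raises it by at least $\frac12$. At most $25$ such reflections bring $o$ into $F_0$ without leaving the interior of $F$. The first paragraph applies at each step.
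\end{proof}

Let $U$ be tiled. The trace on $U$ of each tile lies in one chamber. Crossing a wall $H$ through a side of type $s$ leads from a chamber $gK$ to a chamber $gs^eK$, with $e\neq0$. By Lemma~\ref{lem:words}, the number $e$ is the same all along $H\cap U$, provided that we cross in the same direction. We call it the \emph{exponent} of $H$ in that direction. In a square tiling, $H\cap U$ has a single type and lies in a standard tree.

A unit normal to $H$ is \emph{allowed} if the exponent in its direction is not $-1$. Thus $H$ has one allowed normal if $e=\pm1$, and two otherwise. For $m\geq3$, the word in Lemma~\ref{lem:words} has $m$ cyclically consecutive positive exponents followed by $m$ negative ones, whatever the sign of $k$. This gives the following property, which is trivial for $m=2$.
\begin{description}
\item[$(\ast)$] For any choice of allowed normals to the walls through a vertex in $U$, the chosen vectors lie in an open half-plane.
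\end{description}

\subsection{Regular segments}

In this subsection $U$ has a triangular tiling. Its walls are the lines $\{\alpha=i\}$, with $i\in\Z$ and $\alpha$ in a root system of type $A_2$, $B_2$ or $G_2$. A \emph{family} is a class of parallel walls. Consecutive walls of a family are at distance at least $2$, and distinct families meet at angles at least $\frac\pi6$. A vertex is \emph{special} if it lies on a wall of each family. Every segment of length $\mu$ in a wall contains a special vertex.

A \emph{slab} is the closed strip between consecutive walls of a family. It is \emph{converging} if both its inward normals are allowed, and \emph{diverging} if both its outward normals are allowed.

\begin{lem}\label{lem:slabs}
The intersection of a converging slab with a diverging slab of another family is not contained in $U$.
\end{lem}

\begin{proof}
Write the intersection as $Q=\{i\leq\alpha\leq i+1,\ j\leq\beta\leq j+1\}$. Its diagonals lie on the lines $\alpha+\beta=i+j+1$ and $\alpha-\beta=i-j$. We claim that one of these is a wall. This is clear if $\alpha+\beta$ or $\alpha-\beta$ is a root. Otherwise $\alpha,\beta$ are orthogonal, and they are two long roots of $B_2$ or a short and a long root of $G_2$. In both cases $\frac12(\alpha+\beta)$ and $\frac12(\alpha-\beta)$ are roots. Since one of $i+j+1$ and $i-j$ is even, the claim follows.

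Choose affine coordinates $x,y$ in which $Q=[0,1]^2$, the converging slab is $0\leq x\leq1$, and $x=y$ is a wall. Suppose that $Q\subset U$. Up to positive factors, $\nabla x$ and $-\nabla y$ are allowed at $(0,0)$, while $-\nabla x$ and $\nabla y$ are allowed at $(1,1)$. One of $\pm(\nabla x-\nabla y)$ is allowed for the diagonal. Hence at one of these two vertices three allowed vectors sum to zero, contradicting $(\ast)$.
\end{proof}

\begin{defin}
Let $I\subset U$ be a segment that is not contained in a wall and has no vertex in its interior. We say that $I$ is \emph{good} if the following hold.
\begin{enumerate}[(G1)]
\item For any two families not parallel to $I$, the set $U$ contains one of the two triangles with base $I$ and the other sides parallel to these families.
\item Each wall crossing $I$ contains a special vertex in $U$ at distance at most $\mu$ from the crossing point.
\end{enumerate}
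We say that $I$ is \emph{regular} if there is a non-zero vector $v$ parallel to a wall, such that each wall that crosses the interior of $I$ and is not parallel to $v$ has exponent $1$ in the direction of $v$.
\end{defin}

\begin{prop}\label{prop:regular}
There is $n_0$ such that every good segment is a union of at most $n_0$ regular segments.
\end{prop}

\begin{proof}
Orient the good segment $I$, and measure all exponents in its direction. Consider a slab whose two walls cross $I$, with exponents $e,e'$ in this order. It is converging when $e\neq-1$ and $e'\neq1$, and diverging when $e\neq1$ and $e'\neq-1$. Call it a \emph{defect} if it is converging or diverging, that is, unless $e=e'=\pm1$. A run of consecutive walls with no diverging slab has exponents $1,\ldots,1,e,-1,\ldots,-1$, where any part may be missing. So it contains at most two defects. The same holds for runs with no converging slab. Thus among any three consecutive defects of a family there are both a converging and a diverging one.

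\smallskip\noindent\textbf{Step 1.} \emph{Cutting $I$.}

Call a wall \emph{stable} if it and the $\mu$ nearest parallel walls on each side of it all cross $I$, with the same exponent $\pm1$. Consider two families crossing $I$. By (G1), we can name them $\alpha,\beta$ so that whenever $I$ leaves an $\alpha$-slab before entering a $\beta$-slab, and crosses both completely, their intersection lies in $U$. Let $y$ be the point where $I$ leaves its third $\alpha$-defect, or the endpoint of $I$ if there is no such point. By Lemma~\ref{lem:slabs}, $I$ crosses no $\beta$-defect completely after $y$. Hence the number of unstable $\alpha$-walls crossed before $y$, and of unstable $\beta$-walls crossed after $y$, is uniformly bounded. Cut $I$ at $y$ and at all these walls, and do this for every pair of families. We obtain boundedly many open segments $J$, and the unstable walls crossing any given $J$ all belong to one family.

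\smallskip\noindent\textbf{Step 2.} \emph{Each $J$ is regular.}

We can assume that $J$ crosses a wall. Let $f$ be a family crossing $J$ that contains all the unstable walls crossing $J$. For each other family $\alpha$ crossing $J$, all the $\alpha$-walls within distance $\mu$ of $J$ have the same unique allowed normal $n_\alpha$. Let $n$ be an allowed normal of an $f$-wall crossing $J$. By (G2) and $(\ast)$, the vector $n$ and all the $n_\alpha$ lie in an open half-plane.

Suppose that both $n$ and $-n$ occur in this way. Then all the $n_\alpha$ lie on one side of the line $\R n$, since otherwise a positive combination of two of them would be $n$ or $-n$. We take $v$ orthogonal to $n$ and pointing to that side. Otherwise, all the $f$-walls crossing $J$ have exponent $1$ in the direction $n$. Among $n$ and the $n_\alpha$, choose a vector that is extreme in the half-plane. We take $v$ orthogonal to it and pointing towards the others.
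\end{proof}

Now consider a triangular tiling of the whole plane, with reflection group $W_T$, where $T\subset S$ and $|T|=3$. Let $v$ be parallel to a wall, scaled to be the shortest translation of $W_T$ in its direction. A \emph{$v$-labelling} assigns a non-zero exponent to each wall, changing sign with the direction of crossing, so that the walls not parallel to $v$ have exponent $1$ in the direction of $v$. A generic path then reads a word in $T$. By Lemma~\ref{lem:words}, a small loop around a vertex reads a trivial word. So the element of $A$ read along a path depends only on its first and last tiles.

Let $z(\tau,v)$ be the element read from a tile $\tau$ to $\tau+v$. It can be read along a segment parallel to $v$, so it is independent of the $v$-labelling and depends only on the $W_T$-orbit of $(\tau,v)$. There are thus finitely many such elements. For example, when all three labels are $3$ they are the elements $(str)^2$, for the orderings $s,t,r$ of $T$. They already occur in \cite[Thm~B]{MP2}.

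\begin{lem}\label{lem:labelling}
\begin{enumerate}[(i)]
\item A $v$-labelling, together with a choice of a chamber for one tile, determines a flat in $\Phi$. In particular, each regular segment lies in a flat.
\item If $u$ is read from $\tau$ to $\tau'$ in a $v$-labelling, then $u\,z(\tau',v)\,u^{-1}=z(\tau,v)$.
\item The element $z(\tau,v)$ is a non-trivial element of a subgroup isomorphic to $\Z^2$, and it commutes with a conjugate of an element of $T$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Send the chosen tile to the chosen chamber $hK$, and each other tile to $huK$, where $u$ is read along a path to it. Since the exponents are non-zero, this map does not fold, so its image is a flat. The exponents along a regular segment extend to a $v$-labelling.

(ii) The labelling is invariant under the translation by $v$. Hence the two sides of $z(\tau,v)\,u=u\,z(\tau',v)$ are both read from $\tau$ to $\tau'+v$.

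(iii) Give all the walls parallel to $v$ exponent $1$ in a common direction. This labelling is invariant under the translation subgroup $\Z^2\subset W_T$. Reading from $\tau$ to its translates thus defines a homomorphism $\Z^2\to A$. It is injective, since its composition with $A\to W_S$ is. Next, take a path from $\tau$ that crosses some wall parallel to $v$ exactly once. Changing the exponent of this wall from $1$ to $2$ changes the element read from $u$ to $au$, where $a$ is conjugate to an element of $T$. Applying (ii) to $u$ and to $au$ shows that $a$ commutes with $z(\tau,v)$.
\end{proof}

\section{The coned off space $\hP$}\label{sec:cone}

\subsection{Flat discs are bounded}

\begin{defin}\label{def:cone}
Let $\hP$ be the graph whose vertices are the points of $\Phi$. Two points are adjacent if they are at distance at most $1$, or lie in a common standard tree, or lie in a common flat. We denote the metric of $\hP$ by $\hd$.
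\end{defin}

The action of $A$ on $\hP$ is cobounded. Geodesics $[x,y]$, axes and projections will refer to the $\CAT(0)$ metric.

\begin{defin}\label{def:Z}
Let $\cZ\subset A$ be the finite set consisting of the non-isolated generators, the elements $z_{st}$, and the elements $z(\tau,v)$. Let $\cG$ be the Cayley graph of $A$ with respect to $S\cup\bigcup_{z\in\cZ}C(z)$. For $x\in\Phi$, choose $q(x)\in A$ such that $x$ lies in the chamber $q(x)K$ or on an edge issuing from its apex.
\end{defin}

\begin{prop}\label{prop:discs}
There is $\kappa$ such that every flat disc has $\hd$-diameter at most $\kappa$. The map $q\colon\hP\to\cG$ is coarsely Lipschitz.
\end{prop}

\begin{proof}
Call a collection of subsets of $\Phi$ \emph{small} if their $\hd$-diameters, and the diameters of their images under $q$, are uniformly bounded. Intersecting chambers differ by an element of some $A_{st}\subset C(z_{st})$. A geodesic of length at most $1$ passes through boundedly many simplices \cite[Thm~I.7.28]{BH}, so such geodesics are small. The elements of $A$ that conjugate an element of $\cZ$ to an element of $\cZ$ form finitely many cosets of the groups $C(z)$, and hence a bounded subset of $\cG$. So standard trees are small by (F2), and regular segments are small by Lemma~\ref{lem:labelling}(i,ii). Any two points of a flat lie in a flat disc. It thus remains to show that flat discs are small.

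Consider a flat disc of radius $\rho+2\mu$, where we can assume $\rho>0$. By Lemma~\ref{lem:tiled}, the concentric open disc $U$ of radius $\rho+\mu$ is tiled. It suffices to treat the concentric closed disc $U'$ of radius $\rho$. Suppose first that the tiling is square. Each point of $U'$ is within distance $1$ of a vertical wall, which meets in $U$ the horizontal wall nearest to the centre. Both walls meet $U$ in subsets of standard trees, so we are done.

Suppose now that the tiling is triangular, and take a generic radius of $U'$, with inward unit vector $e$. Divide it into its outer quarter and six segments of length $\frac\rho8$. We claim that these are good, and then Proposition~\ref{prop:regular} completes the proof. Condition (G2) is clear. For (G1), write $e=e_1+e_2$ with $e_1,e_2$ parallel to the two given families. Then $|e_1|,|e_2|\leq2$, and we can assume $\langle e,e_1\rangle\geq\frac12$. For the outer quarter, one of the two triangles has apex $-\rho e+\frac\rho4e_1$. The square of its norm is at most $\rho^2(1-\frac14+\frac14)$, so it lies in $U'$. For the other six segments, both apices are within $\frac\rho4$ of a point of norm at most $\frac{3\rho}4$.
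\end{proof}

\subsection{Hyperbolicity}

A \emph{diagram} is a simply connected, locally finite planar $2$-complex $D$ with a combinatorial map to a subdivision of $\Phi$, which is \emph{reduced}, meaning that it induces immersions on links. Our diagrams will be finite, or cocompact under an action of $\Z$. By van Kampen's lemma, each geodesic polygon in $\Phi$ is the boundary of a finite diagram; see \cite[\S2]{MW}. We pull back $d$ to a length metric on $D$, and we also write $\hd$ for the pullback of $\hd$.

The total angle at an interior point of $D$ is a multiple of $\frac\pi N$, and it is at least $2\pi$. Thus $D$ is $\CAT(0)$. An interior point is \emph{singular} if its angle exceeds $2\pi$. A convex planar region whose interior is mapped locally isometrically to the non-singular interior of $D$ gives a flat region of $\Phi$. Since $D\to\Phi$ is $1$-Lipschitz, a path in $D$ that maps isometrically to a geodesic is itself a geodesic.

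Suppose that a geodesic $n$-gon in $D$ is a simple closed curve, bounding a disc $\Delta$. Then $\Delta$ is $\CAT(0)$ in its length metric. Define the \emph{excess} of an interior point as its angle minus $2\pi$, and that of a boundary point other than a corner as its angle in $\Delta$ minus $\pi$. Excesses are non-negative, and the Gauss--Bonnet theorem gives
\begin{equation}\label{eq:GB}
\text{the total excess of }\Delta\text{ is at most }(n-2)\pi.
\end{equation}
In particular, $\Delta$ has at most $(n-2)N$ singular points. Adjacent sides of a geodesic polygon may overlap in initial segments. We call the removal of these overlaps \emph{trimming}.

\begin{lem}\label{lem:thin}
There is $\delta$ such that, for every geodesic triangle in a diagram, each side is within $\hd$-distance $\delta$ of the union of the other two, and each point enclosed by the triangle is within $\hd$-distance $\delta$ of the triangle.
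\end{lem}

\begin{proof}
After trimming, we can assume that the triangle $xyz$ bounds a disc $\Delta$. We prove the first assertion with the constant $2^k\kappa$, by induction on the number $k\leq N$ of singular points in $\Delta$.

Let $k=0$, and let $p$ be an interior point of $[x,y]$. The angle at $p$ is at least $\pi$, so $\Delta$ contains a flat half-disc centred at $p$. Consider the flat discs in $\Delta$ that are tangent at $p$ to the diameter of this half-disc, and take the largest one. It contains a point $p'\neq p$ of $\partial\Delta$, since otherwise it could be enlarged. The chord $[p,p']$ runs through the interior of $\Delta$, so $p'\notin[x,y]$ by the uniqueness of geodesics. By Proposition~\ref{prop:discs}, we have $\hd(p,p')\leq\kappa$.

Let $k>0$, and let $w$ be a singular point. Extend the geodesic $[x,w]$ until it meets $\partial\Delta$ at a point $y'$. By the uniqueness of geodesics, $y'\in[y,z]$. The triangles $xyy'$ and $xy'z$ enclose fewer singular points. So $[x,y]$ is $2^{k-1}\kappa$-close to $[y,y']\cup[x,y']$, and $[x,y']$ is $2^{k-1}\kappa$-close to $[y',z]\cup[x,z]$. This completes the induction.

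The same construction, applied to any enclosed point $w$, places $w$ on the side $[x,y']$ of the triangle $xyy'$. This gives the second assertion.
\end{proof}

\begin{prop}\label{prop:hyp}
The graph $\hP$ is hyperbolic. The geodesics of $\Phi$ are at uniformly bounded Hausdorff distance in $\hP$ from the geodesics of $\hP$ with the same endpoints.
\end{prop}

\begin{proof}
We use the following criterion \cite[Prop~3.1]{Bo}. Suppose that each pair of vertices $x,y$ of a connected graph lies in a given connected subgraph $\mathcal L(x,y)$. Suppose that $\mathcal L(x,y)$ is uniformly close to $\mathcal L(x,z)\cup\mathcal L(z,y)$ for all $x,y,z$, and uniformly bounded when $x,y$ are equal or adjacent. Then the graph is hyperbolic, and each $\mathcal L(x,y)$ is at uniformly bounded Hausdorff distance from any geodesic joining $x$ to $y$.

Let $\mathcal L(x,y)$ be spanned by $[x,y]$. The first condition follows from Lemma~\ref{lem:thin}. The second holds because standard trees and flats are convex.
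\end{proof}

\begin{rem}\label{rem:hyp}
We record three consequences.
\begin{enumerate}[(i)]
\item The $\hd$-diameter of $[x,y]$ is at most $\hd(x,y)$ plus a constant.
\item If $g\in A$ moves $x$ and $y$ by at most $r$ in $\hP$, then it moves each point of $[x,y]$ in $\hP$ by an amount bounded in terms of $r$.
\item Parallel lines of $\Phi$ bound a flat strip, so by Proposition~\ref{prop:discs} they are at Hausdorff distance at most $\kappa$ in $\hP$.
\end{enumerate}
\end{rem}

\subsection{Finding flat rectangles}

Put $C_1=100N$.

\begin{lem}\label{lem:rectangle}
Let $\lambda>0$. Let $\gamma$ be an axis of an element with translation length at most $\lambda$, or a geodesic segment in the $1$-skeleton of $\Phi$. Let $[p_1',p_2']$ be a geodesic disjoint from $\gamma$, whose endpoints project to $p_1,p_2\in\gamma$ with $d(p_1,p_2)\geq C_1\lambda$. Then there is a flat rectangle whose base $J\subset[p_1,p_2]$ has length $\lambda$, and whose opposite side meets $[p_1',p_2']$.

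If both $\gamma$ and $[p_1',p_2']$ lie in the $1$-skeleton, and $d(p_i,p_i')\leq\lambda$ for $i=1,2$, then the opposite side is contained in $[p_1',p_2']$.
\end{lem}

\begin{proof}
Fill the quadrilateral $p_1p_2p_2'p_1'$ with a diagram. After trimming we obtain a disc $\Delta$ with base $[p_1,p_2]$, two lateral sides, and a top. The angles at $p_1,p_2$ are at least $\frac\pi2$, so the projection of $\Delta$ to its base sends the lateral sides to $p_1$ and $p_2$.

Develop the cells of $\Delta$ along the base into the plane, so that the edges of $\Phi$ have directions in $\frac\pi N\Z$. Let $\theta(t)$ be the direction of the base at time $t$. The function $\theta$ is monotone, its jumps are the excesses, and by \eqref{eq:GB} its total variation is at most $2\pi$. If $\gamma$ lies in the $1$-skeleton, then $\theta$ takes values in $\frac\pi N\Z$. If $\gamma$ is an axis with translation length $L$, then for generic $t$ all the values $\theta(t+jL)$ lie in $\pm\theta(t)+\frac\pi N\Z$, so there are at most $4N+2$ of them. In both cases the points of the base with positive excess are covered by $4N+3$ intervals of length at most $\lambda$.

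There are at most $2N$ singular points. Under the additional hypothesis, there are also at most $2N$ points of positive excess on the top. Choose a segment $J$ of length $\lambda$ in the middle third of the base, avoiding the intervals above and the projections of all these points. Then $J$ is the base of a thin flat rectangle in $\Delta$. Its vertical segments are geodesics orthogonal to $J$, so they project into $J$. As we increase its height, the rectangle can therefore meet neither a singular point, nor a lateral side, nor the base. Hence it meets the top, at some point $y$.

Under the additional hypothesis, $\Delta$ has angle $\pi$ at $y$, and the angle between the top and the horizontal direction at $y$ is a multiple of $\frac\pi N$. Suppose that this angle is non-zero. The distance to the base is a convex function, so it then grows at rate at least $\sin\frac\pi N$ along the top, in one of the two directions from $y$. Since $y$ is at distance at least $\frac13C_1\lambda$ from both lateral sides, the distance to the base exceeds $\lambda$ at a corner, which is a contradiction. So the top is horizontal at $y$. It has no excess over $J$, and hence it contains the side of the rectangle opposite to $J$.
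\end{proof}

\section{Dynamics of the action}\label{sec:dynamics}

\subsection{Almost fixed points}

\begin{prop}\label{prop:almost}
There is $C_2$ with the following property. Let $g\neq1$, and let $Y$ be the fixed-point set of $g$ in $\Phi$, if this is non-empty, and otherwise any axis of $g$. Then for all $x\in\Phi$ we have $\hd(x,Y)\leq C_2(\hd(x,gx)+1)$.
\end{prop}

\begin{proof}
Write $x_j=g^jx$. By Remark~\ref{rem:hyp}(i), it suffices to find a point of $Y$ at uniformly bounded $\hd$-distance from some $[x_i,x_j]$ with $0\leq i,j\leq2N+2$.

\smallskip\noindent\textbf{Case 1.} $Y=\Fix(g)$.

We can assume $x\notin Y$. Let $p$ be the projection of $x$ to $Y$, and let $\xi_j$ be the direction of $[p,x_j]$ in the link of $p$. For $0<j<N$, fill the triangle $x_0x_jx_{j+1}$ with a diagram. If the image of one of these diagrams contains $p$, then we are done by Lemma~\ref{lem:thin}. Suppose that none does.

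Taking directions at $p$ sends a geodesic that misses $p$ to a path in the link. The length of this path is at most the comparison angle at $p$, and so less than $\pi$. By the girth bound, the path is homotopic to the unique shortest arc between its endpoints. Since the diagrams miss $p$, the triangles $\xi_0\xi_j\xi_{j+1}$ made of shortest arcs are null-homotopic.

Lift the arc $\xi_0\xi_1$ to an arc $\tilde\xi_0\tilde\xi_1$ in the universal cover of its component of the link, which is a tree. Lift $g$ to an automorphism $\tilde g$ of this tree with $\tilde g\tilde\xi_0=\tilde\xi_1$. By induction on $j\leq N$, the lift of the arc $\xi_0\xi_j$ starting at $\tilde\xi_0$ ends at $\tilde g^j\tilde\xi_0$. So $\tilde g^N$ moves $\tilde\xi_0$ by less than $\pi$. The edges of the tree have length at least $\frac\pi N$, and hence $\tilde g$ is elliptic. It therefore fixes the midpoint of $\tilde\xi_0\tilde\xi_1$. Thus $g$ fixes a segment issuing from $p$ at an angle less than $\frac\pi2$ to $[p,x]$. This contradicts the choice of $p$.

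\smallskip\noindent\textbf{Case 2.} $Y$ is an axis.

The group $\langle g\rangle$ acts freely on $\Phi$. The images of $Y$ and $[x_0,x_1]$ in $\Phi/\langle g\rangle$ are freely homotopic essential loops. After a subdivision, they bound a reduced annular diagram; see \cite[\S2]{MW}. Its universal cover is a diagram $D$ with an action of $\langle g\rangle$. The two boundary paths of $D$ map to $Y$ and to $\beta=\bigcup_j[x_j,x_{j+1}]$, and we keep this notation in $D$.

Let $h\geq0$ be maximal such that the closed $h$-neighbourhood of $Y$ in $D$ is a flat strip. Let $Y'$ be its other boundary line, with $Y'=Y$ if $h=0$. Then $Y'$ is $g$-invariant and lies within $\hd$-distance $\kappa$ of $Y$. If $Y'$ meets $\beta$, then it meets $[x_0,x_1]$, and we are done.

Otherwise, the angles along $Y'$ on the side facing $\beta$ are at least $\pi$. By the maximality of $h$, they are not all equal to $\pi$. Develop the cells on that side as in the proof of Lemma~\ref{lem:rectangle}. The oriented angle between $Y'$ and the edges of $\Phi$ is $g$-periodic modulo $\frac\pi N$. Hence the total excess over one period is a positive multiple of $\frac\pi N$.

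Let $k=2N+2$, and let $\sigma$ be the geodesic of $D$ from $x_0$ to $x_k$. Suppose that $\sigma$ misses $Y'$. Then $x_0,x_k$ and their projections to $Y'$ span a quadrilateral which, after trimming, bounds a disc on the side of $Y'$ facing $\beta$. Its base has total excess at least $(k-1)\frac\pi N>2\pi$, contradicting \eqref{eq:GB}. So $\sigma$ meets $Y'$. By Lemma~\ref{lem:thin}, $\sigma$ lies within $\hd$-distance $k\delta$ of $\bigcup_{0\leq j<k}[x_j,x_{j+1}]$, as required.
\end{proof}

\subsection{A dichotomy for axes}

A geodesic $\gamma$ in a $\CAT(0)$ space is \emph{$b$-contracting} if the following holds. Whenever the projection to $\gamma$ of a geodesic $\sigma$ contains a segment of length $2b$ with midpoint $u$, the geodesic $\sigma$ passes within distance $b$ of $u$. This property passes to subsegments of $\gamma$ and to larger values of $b$.

Call $g\in A$ \emph{reducible} if a non-trivial power of $g$ is conjugate into $C(z)$ for some $z\in\cZ$, or into a subgroup $A_P\times A_{P'}$. Here $P,P'\subset S$ are disjoint and non-empty, and $m_{st}=2$ for all $s\in P,t\in P'$. An element fixing a point of $\Phi$ is reducible unless it is trivial, since it is conjugate into some $A_{st}\subset C(z_{st})$.

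\begin{prop}\label{prop:dichotomy}
There are $R_0,B\geq1$ with the following property. Let $g\in A$ have an axis $\ell$ and translation length $L$, and let $\pr\colon\Phi\to\ell$ be the projection. Then one of the following holds.
\begin{enumerate}[(a)]
\item The axis $\ell$ has $\hd$-diameter at most $R_0$, and $g$ is reducible.
\item The axis $\ell$ is $BL$-contracting, and $d(\pr\,x,\pr\,y)\leq BL\,\hd(x,y)$ for all $x,y\in\Phi$. In particular, $g$ is loxodromic on $\hP$.
\end{enumerate}
\end{prop}

\begin{proof}
If $g$ preserves a standard tree, then it has an axis in that tree, and (a) follows from (F2) and Remark~\ref{rem:hyp}(iii). We assume from now on that it does not. Fix an integer $n\geq100n_0|S|$ with $nL_0\geq100\mu$.

\smallskip\noindent\textbf{Step 1.} \emph{If a segment of $\ell$ is the base of a flat square $F=[0,nL]^2$, then (a) holds.}

The squares $g^{-j}F$, for $0\leq j\leq|S|$, all have bases containing $J=[0,(n-|S|)L]$. If $J$ were contained in a standard tree $T$, then $T\cap gT$ would contain a segment, and so $gT=T$. Hence, by Lemma~\ref{lem:collar}, two of these squares agree near the interior of $J$. It follows that for some $1\leq k\leq|S|$ the element $g^k$ acts on $F$, near the middle half of its base, as the horizontal translation by $kL$. For small generic $t>0$, the segment
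$$I=[0.45\,nL,\ 0.55\,nL]\times\{t\}$$
thus extends to an axis $\ell'$ of $g^k$ that avoids the vertices of $\Phi$. By Remark~\ref{rem:hyp}(iii), it suffices to bound the $\hd$-diameter of $\ell'$ and to show that $g$ is reducible.

The set $U=(\mu,nL-\mu)\times(0,nL-\mu)$ is tiled, by Lemma~\ref{lem:tiled}. For any two families of walls not parallel to $I$, it contains the upper one of the two triangles in (G1), since the sides of this triangle have length at most $2|I|$. The translation $\omega$ by $(kL,0)$ takes a triangle met by $I$ to a triangle of the same type. So it preserves the tiling, and in the triangular case it belongs to the reflection group.

Suppose that the tiling is triangular. Each wall crossing $I$ continues upwards in $U$ for length more than $\mu$, so $I$ is good. By Proposition~\ref{prop:regular}, it contains a regular segment $[y,g^ky]$, with $y$ in the interior of a tile $\tau$ and of a chamber $hK$. Extend the exponents along this segment $\omega$-periodically to the whole line containing $I$, and then to a $v$-labelling. The flat given by Lemma~\ref{lem:labelling}(i) contains $\ell'$, so $\ell'$ has $\hd$-diameter $1$. The element $h^{-1}g^kh$ is read from $\tau$ to $\omega\tau$. By Lemma~\ref{lem:labelling}(ii), it commutes with $z(\tau,v)=z(\omega\tau,v)$.

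Suppose that the tiling is square. Let $P,P'$ be the sets of types of the walls crossing $I$ in the two families. By periodicity, for any $s\in P$ and $s'\in P'$, walls of types $s$ and $s'$ cross $I$ in both orders. For one of these orders they meet in the upper triangle over $I$, and so $m_{ss'}=2$. If one of the families, say the second, does not cross $I$, then it is parallel to $I$. In that case let $P'$ consist of the type of the first wall of this family above $I$. This wall meets in $U$ all the walls crossing $I$, so the same conclusion holds.

Reading along one period gives $g^k=huu'h^{-1}$, with $u\in A_P$, $u'\in A_{P'}$, and $hK$ a chamber met by $\ell'$. Fix $s\in P$ and $s'\in P'$. For each $j\in\Z$, the chambers $hK$ and $hu^jK$ both meet $h\Fix(s')$. The chambers $hu^jK$ and $hu^j(u')^jK=g^{kj}hK$ both meet $hu^j\Fix(s)$. So a $\langle g^k\rangle$-orbit in $\ell'$ has uniformly bounded $\hd$-diameter, and by Remark~\ref{rem:hyp}(i) so does $\ell'$.

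\smallskip

We now assume that there is no such square, and we prove (b). Put $b=(C_1+1)nL$.

\smallskip\noindent\textbf{Step 2.} \emph{The axis $\ell$ is $b$-contracting.}

Suppose that the projection of a geodesic contains the $b$-neighbourhood of $u$ in $\ell$. Pass to a minimal subsegment $\sigma$ whose projection is the segment of length $C_1nL$ centred at $u$. If $\sigma$ meets $\ell$, we are done. Otherwise, apply Lemma~\ref{lem:rectangle} with $\lambda=nL$. The resulting rectangle has height less than $nL$, so $\sigma$ passes within $b$ of $u$.

\smallskip\noindent\textbf{Step 3.} \emph{If $[x,y]$ is the base of a flat half-strip $[x,y]\times[0,\infty)$, then we have $d(\pr\,x,\pr\,y)\leq20b$.}

Otherwise, by Step~2, there are $x_1,x_2\in[x,y]$ within distance $b$ of points $u_1,u_2\in\ell$ with $d(u_1,u_2)=18b$. By convexity, $[x_1,x_2]$ passes within $b$ of the midpoint $u$ of $[u_1,u_2]$. Consider the parallel segment at height $3b$ above $[x_1,x_2]$. Its endpoints project within $4b$ of $u_1$ and $u_2$, so by Step~2 it also passes within $b$ of $u$. But the two segments are at distance $3b$, which is a contradiction.

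\smallskip\noindent\textbf{Step 4.} \emph{For a standard tree $T$, the set $\pr(T)$ has diameter at most $10C_1\lambda$, where $\lambda=30b$.}

Otherwise, by Step~2, $T$ contains a geodesic $\gamma$ at Hausdorff distance at most $b$ from a segment of $\ell$ of length $9C_1\lambda$. Since $L\leq b$, the geodesic $g\gamma\subset gT$ lies within $3b$ of $\gamma$. As $gT\neq T$, these two geodesics share at most one point. So $g\gamma$ has a subsegment of length $2C_1\lambda$ that is disjoint from $\gamma$. By the second part of Lemma~\ref{lem:rectangle}, there is a flat rectangle $F$ with base $J\subset\gamma$ of length $\lambda$, and opposite side in $gT$.

Let $a,a'$ be the conjugates of generators fixing $T$ and $gT$. Consecutive rectangles in the sequence
$$F,\quad a'F,\quad a'aF,\quad a'aa'F,\quad\ldots$$
share a side. They do not agree near it, because triangles have trivial stabilisers. Their union is thus a flat half-strip with base $J$. The endpoints of $J$ project to points at distance at least $\lambda-2b>20b$, contradicting Step~3.

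\smallskip

Each segment in a flat is the base of a flat half-strip. By Steps~3 and~4, and since $L\geq L_0$, adjacent vertices of $\hP$ have projections at distance at most $BL$, for a uniform $B\geq(C_1+1)n$. Finally, for $x\in\ell$ we obtain $\hd(x,g^jx)\geq|j|/B$.
\end{proof}

\subsection{Acylindricity of the action of $A_S$ on $\hP$}

We need the following packing lemma, which is proved in the next subsection.

\begin{lem}\label{lem:packing}
For all $b,\rho,\eps>0$ and $k\geq2$ there is an integer $M\geq2$ with the following property. Let a group act by isometries on a complete $\CAT(0)$ space, and let $\gamma$ be a $b$-contracting geodesic segment of length at least $M$. Let $H$ be a set of at least $M$ group elements, each moving both endpoints of $\gamma$ by at most $\rho$. Then there are distinct $h_1,\ldots,h_k\in H$ and two points at distance at least $\frac1\eps$, such that each $h_1^{-1}h_i$ moves both points by less than $\eps$.
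\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Hyperbolicity is Proposition~\ref{prop:hyp}. To prove acylindricity, fix $r$. The constants $r_1,r_2,r_3$ below depend only on $r$. Let $\hd(x,y)\geq R$, and let $H$ be a finite set of at least two elements that move both $x$ and $y$ by at most $r$ in $\hP$. We will bound $|H|$ in terms of $r$, provided that $R$ is large in terms of $r$.

Each non-trivial $w\in H^{-1}H$ moves $x$ and $y$ by at most $2r$. By Proposition~\ref{prop:almost}, both $x$ and $y$ lie within $\hd$-distance $r_1$ of the fixed-point set of $w$, or of any axis of $w$. Take $R>2r_1+R_0$. Fixed-point sets have $\hd$-diameter at most $1$ by (F1). Hence $w$ has an axis, and it satisfies Proposition~\ref{prop:dichotomy}(b).

Among these elements choose $g$ with the smallest translation length $L$ on $\Phi$. Let $\ell$ be an axis of $g$, and put $b=BL$. Choose $x',y'\in\ell$ within $\hd$-distance $r_1$ of $x,y$. By Remark~\ref{rem:hyp}(ii), $g$ and all the elements of $H$ move each point of $[x',y']$ by at most $r_2$ in $\hP$. By Remark~\ref{rem:hyp}(i), each segment of $\ell$ of length $L$ has $\hd$-diameter at most $r_3$. Consequently
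\begin{equation}\label{eq:long}
d(x',y')\geq\Big(\frac{R-2r_1}{r_3}-1\Big)L.
\end{equation}

Let $u_1,u_2\in[x',y']$ be at distance $(r_2+1)b$ from $x',y'$, respectively, and let $h\in H$. By Proposition~\ref{prop:dichotomy}(b), we have $d(p,\pr(hp))\leq r_2b$ for each $p\in[x',y']$. In particular, the projection of $[hx',hy']$ contains the $b$-neighbourhoods of $u_1$ and $u_2$ in $\ell$. Since $\ell$ is $b$-contracting, there are $p_i\in[x',y']$ with $d(hp_i,u_i)\leq b$. Then $d(p_i,u_i)\leq(r_2+1)b$, and therefore
$$d(hu_i,u_i)\leq(r_2+2)b.$$

Rescale the metric of $\Phi$ by $\frac1L$. Then $[u_1,u_2]$ is $B$-contracting, and each $h\in H$ moves its endpoints by at most $(r_2+2)B$. Let $M$ be given by Lemma~\ref{lem:packing} for these two constants, $\eps=1$ and $k=2$. It depends only on $r$. By \eqref{eq:long}, for $R$ large in terms of $r$ the rescaled length of $[u_1,u_2]$ is at least $M$. If $|H|\geq M$, then some non-trivial element of $H^{-1}H$ moves a point by less than $L$ in the original metric. This contradicts the choice of $g$. Thus the action is acylindrical.

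\smallskip

Now consider any acylindrical action of $A$ on a hyperbolic space $Y$. Each subgroup of $A$ has bounded orbits on $Y$, or is virtually cyclic, or is acylindrically hyperbolic, and in the last case its centre is finite \cite[Thm~1.1 and Cor~7.3]{Osin}. For $z\in\cZ$, the group $C(z)$ has infinite centre, and it contains $\Z^2$ by Section~\ref{sec:dihedral} and Lemma~\ref{lem:labelling}(iii). So it has bounded orbits on $Y$. Since $\cZ$ and $S$ are finite, the orbit map $\cG\to Y$ is Lipschitz.

Taking $Y=\hP$ and using Proposition~\ref{prop:discs}, we see that the orbit map $\cG\to\hP$ is a quasi-isometry, with quasi-inverse $q$. Taking $Y$ arbitrary then shows that the action on $\hP$ is largest.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Theorem~\ref{thm:A} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is a theorem of Sisto \cite{Si}. Suppose that $g$ is Morse, and that $h$ commutes with a non-trivial power of $g$. Then $h\langle g\rangle$ is at finite Hausdorff distance from $\langle g\rangle$, and by the Morse property this distance is bounded independently of $h$. So the centraliser of that power is virtually cyclic, and hence cyclic, since $A$ is torsion-free. This gives (iii)$\Rightarrow$(iv).

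If (i) fails, then $g$ is reducible by Proposition~\ref{prop:dichotomy}. Every element of $A_P\times A_{P'}$ lies in a subgroup isomorphic to $\Z^2$. A non-trivial element of $C(z)$ either generates a non-cyclic abelian group with $z$, or has a non-trivial power in $\langle z\rangle$, which is centralised by $C(z)\supset\Z^2$. In each case (iv) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
The elements of $\cZ$ are vertices of $\cC$, and $S\subset\cZ$. The paths $s,z_{st},t$ show that $S$ lies in one component of $\cC$. This component is $A$-invariant, since each generator fixes one of its vertices. By Lemma~\ref{lem:labelling}(iii), it contains $\cZ$.

A vertex $g$ of $\cC$ is not loxodromic, by Corollary~\ref{cor:B}, so it is reducible. Up to conjugation, a non-trivial power of $g$ commutes with an element of $\cZ$, or with a non-trivial element of $A_P$ or $A_{P'}$, which in turn commutes with a generator. So $g$ is at distance at most $3$ from a conjugate of an element of $\cZ$. Thus $\cC$ is connected and the action on it is cobounded. The orbit map $\cG\to\cC$ is Lipschitz, because $C(z)$ fixes the vertex $z$.

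For a vertex $g$ of $\cC$, let $\mathrm{Min}(g)\subset\Phi$ be its fixed-point set or the union of its axes. These sets have uniformly bounded $\hd$-diameter, by (F1), Proposition~\ref{prop:dichotomy} and Remark~\ref{rem:hyp}(iii). If $g$ and $h$ commute, then $h$ preserves the closed convex set $\mathrm{Min}(g)$, so $\mathrm{Min}(h)$ meets it \cite[Prop~II.6.2]{BH}. Hence $g\mapsto\mathrm{Min}(g)$ defines a coarsely Lipschitz equivariant map $\cC\to\hP$. Its composition with $\cG\to\cC$ is at bounded distance from the orbit map $\cG\to\hP$, which is a quasi-isometry. So both maps are quasi-isometries.
\end{proof}

\subsection{The general acylindricity theorem}

\begin{proof}[Proof of Lemma~\ref{lem:packing}]
Suppose that for each $n$ there is a counterexample $(Y_n,\gamma_n,H_n)$ with $M=n$. Choose distinct $h_{n,1},\ldots,h_{n,n}\in H_n$. By convexity, they move every point of $\gamma_n$ by at most $\rho$. Let $Y$ be an ultralimit of the spaces $Y_n$, based at the midpoints of the $\gamma_n$. This is a complete $\CAT(0)$ space \cite[Cor~II.3.10]{BH}, and the $\gamma_n$ converge to a line $\gamma$ in it. For each $i$, the $h_{n,i}$ converge to an isometry $h_i$ of $Y$ that moves each point of $\gamma$ by at most $\rho$.

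The union of the lines parallel to $\gamma$ splits as $Z\times\R$, with $Z$ a complete $\CAT(0)$ space \cite[Thm~II.2.14]{BH}. We claim that $Z$ is bounded. Take a parallel line, and its segment lying over $\gamma([-2b,2b])$. This segment is a limit of geodesics in $Y_n$. The projections of their endpoints to $\gamma_n$ converge to $\gamma(\pm2b)$, by the uniqueness of projections in $Y$. Since $\gamma_n$ is $b$-contracting, the parallel line passes within $b$ of $\gamma(0)$, which proves the claim.

Each $h_i$ preserves $Z\times\R$. It acts as the product of an isometry of $Z$ and a translation by some $t_i\in[-\rho,\rho]$. All these isometries of $Z$ fix its circumcentre $c$ \cite[Prop~II.2.7]{BH}. Choose $k$ indices for which the $t_i$ differ pairwise by less than $\eps$. The corresponding quotients $h_i^{-1}h_j$ move the points $(c,0)$ and $(c,\frac2\eps)$ by less than $\eps$. For almost all $n$, the conclusion of the lemma then holds for $(Y_n,\gamma_n,H_n)$, which is a contradiction.
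\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $G$ act weakly acylindrically on $Y$, with constants $R',M'$. The complex $Y$ is complete \cite[Thm~I.7.19]{BH}. Since it is hyperbolic, all its geodesics are $b$-contracting for some $b$. We pass to the barycentric subdivision, so that no element of $G$ maps a vertex to an adjacent vertex. Let $D_0$ bound the diameters of the simplices.

There are finitely many isometry types of simplices, so the barycentric coordinates $\lambda_v\colon Y\to[0,1]$ are uniformly Lipschitz. For each $x\in Y$ choose a vertex $v(x)$ whose coordinate at $x$ is at least $\frac1{\dim Y+1}$. Then there is $\eps>0$, independent of $x$, such that $d(x,gx)<\eps$ implies $\lambda_{v(x)}(gx)>0$. We also have $\lambda_{gv(x)}(gx)>0$. So $v(x)$ and $gv(x)$ lie in a common simplex, and hence $g$ fixes $v(x)$. Decrease $\eps$ so that $\frac1\eps\geq R'+2D_0$.

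Given $r>0$, let $M$ be provided by Lemma~\ref{lem:packing} for $b$, $\rho=r$, $\eps$ and $k=M'+1$. Suppose that $M$ elements move two points at distance at least $M$ by at most $r$. We obtain $M'+1$ distinct elements $h_1^{-1}h_i$ that move points $x,x'$ by less than $\eps$, where $d(x,x')\geq\frac1\eps$. They all fix $v(x)$ and $v(x')$, which are at distance at least $R'$. This contradicts weak acylindricity.
\end{proof}

\end{document}
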